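# Open Strings on the Neveu-Schwarz Pentabrane at Arbitrary Orbifold Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the open descendants of the $SU(2)$ WZNW model in the throat of Neveu-Schwarz pentabranes (N5-branes) for every finite orientifold group $\Gamma\subset O(4)$, abelian or not. We prove that descendants exist if and only if the level is a multiple of the greatest common divisor of the sizes of the orbits of $\Gamma$ on $S^3$. Each descendant is obtained by placing integer charges on finitely many orbits and choosing a sign for each conjugacy class of reflections. From these data we derive the Chan-Paton groups of all spherical branes, fractional ones included, and the annulus, Möbius strip and Klein bottle amplitudes. The models of Bianchi and Stanev correspond to groups of order two and four. When the fermions are rotated with the currents, the same criterion applies to the number of N5-branes.

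## 1 Introduction

The $SU(2)$ WZNW models are among the best understood curved examples [2] of the construction of open strings from closed ones [1]. They describe the three-sphere in the throat of coincident N5-branes [3]. Bianchi and Stanev [4] used them to find the open descendants of N5-branes in flat space and, at even level, of a $Z_2$ orbifold. On the sphere their orientifold groups are subgroups of $\{\pm1,\pm r\}$, with $r$ a reflection. The geometry of these models was clarified in [5, 6]. Bachas, Couchoud and Windey [5] pointed out that one may gauge larger groups of isometries, and left those models aside.

Less is known about other singularities. For oriented strings, the levels allowed by a freely acting cyclic group were found in [7], and branes in lens spaces were studied in [8]. Crosscaps are known for orbifolds by simple currents [9, 10], which are abelian. Gawędzki, Suszek and Waldorf [11] showed that for any finite group the obstruction to defining the Wess-Zumino (WZ) term is a class in group cohomology. They evaluated it for orientifold groups built from the centre of a simple Lie group. To our knowledge, neither the allowed levels nor the amplitudes have been determined for a general finite subgroup of $O(4)$.

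In this paper we determine both. After recalling the setting, we show that the allowed levels are exactly the multiples of

$$k_\Gamma=\gcd_{x\in S^3}|\Gamma x|=\frac{|\Gamma|}{\mathrm{lcm}_{x\in S^3}|\Gamma_x|},\tag{1.1}$$

where $\Gamma_x$ is the stabilizer of $x$, and we write every WZ term explicitly. We then derive the Chan-Paton (CP) groups and the three amplitudes, recover the $SU(2)$ sectors of [4], and discuss some new models. Finally we include the fermionic partners of the currents. The character identities that we need are collected in the Appendix.

Two ideas come from other contexts. That an obstruction of this type is annihilated by the orbit sizes is a standard transfer argument, and the converse is known for free actions and for elementary abelian $p$-groups [12]. Filtering a space by the skeleta of an invariant triangulation, and sliding point charges along it, is a method used for crystalline phases of matter [13].

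## 2 N5-branes, Orientifold Groups and Wess-Zumino Terms

The only interacting part of the throat is a sigma model on the unit sphere $S^3\subset R^4$. Its flux is $H=kH_0$, where $H_0$ is the round volume form with $\int H_0=2\pi$ and $k\geq1$ is the level. Until Section 7 we consider this factor alone. As in [4], no tadpole conditions are imposed.

Let $\Gamma\subset O(4)$ be finite, and set $\epsilon=\det$ and $\Gamma_0=\ker\epsilon$. Elements with $\epsilon=-1$ reverse $H$, so they are combined with world-sheet parity. We denote them by $r$. A reflection in a hyperplane will be called a *mirror*.

A configuration on a surface $\Sigma$ consists of a $\Gamma$-cover $\tilde\Sigma$, oriented so that $\gamma$ acts on the orientation by $\epsilon(\gamma)$, and an equivariant map $X:\tilde\Sigma\to S^3$. The kinetic term and the measure are invariant under $\Gamma$. The orientifold is therefore defined once a local WZ weight $W[X]$ is given.

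By a *WZ term* we mean, as in [11], a $(\Gamma,\epsilon)$-equivariant gerbe with connection of curvature $H$, up to equivalence. Its holonomy is $W$, and the resulting theory is what we call a descendant. Such gerbes are classified by twisted equivariant Deligne cohomology [11]. Since $S^3$ has no real cohomology in degree two, they correspond one to one to the classes

$$h\in H^3_\Gamma(S^3,Z_\epsilon)$$

that restrict to $k\in H^3(S^3,Z)$. Here $Z_\epsilon$ denotes the integers with $\Gamma$ acting through $\epsilon$.

The Gysin sequence reads

$$0\to H^3(\Gamma,Z_\epsilon)\to H^3_\Gamma(S^3,Z_\epsilon)\to Z\xrightarrow{\ e\ }H^4(\Gamma,Z_\epsilon),\tag{2.1}$$

where $e$ is the twisted Euler class of $R^4$. Thus the obstruction is $ke$, and every allowed level has the same number $|H^3(\Gamma,Z_\epsilon)|$ of WZ terms. It remains to find the order of $e$ and the terms themselves.

## 3 From Point Charges to Allowed Levels

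For $y\in S^3$, let $\theta$ be the polar angle measured from $y$ and $d\Omega$ the area form of the sphere of directions. The two-form

$$B_y=\frac1{2\pi}\,(\theta-\pi-\sin\theta\cos\theta)\,d\Omega\tag{3.1}$$

is smooth away from $y$ and satisfies $dB_y=H_0$. Its flux through a small sphere around $y$ is $-2\pi$.

A *charge distribution* is a $\Gamma$-invariant function $p:S^3\to Z$ with finite support. If its total charge is $k$, then

$$B=\sum_yp_yB_y\qquad\text{satisfies}\qquad dB=H,\quad\gamma^*B=\epsilon(\gamma)B .\tag{3.2}$$

To *slide* charges is to add to $p$ the boundary of an invariant one-chain of geodesic arcs. For example, an orbit may be moved along any path that its stabilizer fixes pointwise. Let $\mathcal P(\Gamma)$ be the group of distributions modulo sliding.

Suppose that $\Gamma$ has $m$ conjugacy classes of mirrors. For the $i$-th class, multiply together one linear form vanishing on each of its hyperplanes. Since $\Gamma$ permutes these hyperplanes, the product transforms by a character $s_i:\Gamma\to\{\pm1\}$. The product is odd under a mirror exactly when it contains that mirror's linear form. Hence $s_i=-1$ on the mirrors of the $i$-th class and $s_i=+1$ on all other mirrors. The $s_i$ generate a group $\mathcal S\cong Z_2^m$.

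For $s\in\mathcal S$, and for maps $X$ that avoid the charges, set

$$W[X]=\exp\Big(\frac i{|\Gamma|}\int_{\tilde\Sigma}X^*B\Big)\prod_{\rm crosscaps}s(r),\tag{3.3}$$

where $r$ is the holonomy through each crosscap. When $X$ crosses a charge it does so on a free orbit of points of $\tilde\Sigma$. The exponent then jumps by a multiple of $2\pi i$, so $W$ extends continuously to all maps. The last factor is the holonomy of the flat term with cocycle

$$c_s(\gamma,\gamma')=s(\gamma')^{(1-\epsilon(\gamma))/2}.\tag{3.4}$$

**Theorem.** *The assignment (3.3) induces an isomorphism*

$$\mathcal P(\Gamma)\oplus\mathcal S\ \cong\ H^3_\Gamma(S^3,Z_\epsilon),\tag{3.5}$$

*under which the level is the total charge. In particular, a WZ term exists if and only if $k_\Gamma$ divides $k$, and the Euler class has order exactly $k_\Gamma$.*

*Proof.* Choose an invariant geodesic triangulation of $S^3$ that contains any given charges and arcs. After barycentric subdivision, the stabilizer of each simplex fixes it pointwise. Tetrahedra then have trivial stabilizer, and the stabilizer of a triangle is trivial or generated by a mirror.

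Let $U_0$ be the complement of the vertices and $U_1$ the complement of the one-skeleton. Equivariant cohomology will have coefficients $Z_\epsilon$.

The stabilizer of a simplex acts on its normal space with determinant $\epsilon$. The Thom isomorphism therefore cancels the twist:

$$H^n_\Gamma(S^3,U_0)=\bigoplus_vH^{n-3}(\Gamma_v,Z),\qquad H^n_\Gamma(U_0,U_1)=\bigoplus_\ell H^{n-2}(\Gamma_\ell,Z).\tag{3.6}$$

The sums run over orbits of vertices and of edges. Thus $H^3_\Gamma(S^3,U_0)$ is the group of distributions supported on vertices, and $H^2_\Gamma(U_0,U_1)$ is the group of invariant one-chains. Also $H^3_\Gamma(U_0,U_1)=0$, because a finite group has no nonzero homomorphism to $Z$.

The space $U_1$ retracts equivariantly onto the dual graph. The only points of this graph with nontrivial stabilizer are the centres of the triangles that lie in mirrors. The Mayer-Vietoris sequence gives, for $n\ge2$, one copy of $H^n(Z_2,Z_\epsilon)$ for each orbit of such triangles. Hence

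$$H^2_\Gamma(U_1)=0,\qquad H^3_\Gamma(U_1)=\bigoplus_{\text{orbits of mirror triangles}}Z_2 .\tag{3.7}$$

Given a class $h$ and a mirror $r$, restrict $h$ to the subgroup $\{1,r\}$ and to a point of the sphere fixed by $r$. The result is a sign in $H^3(Z_2,Z_\epsilon)=Z_2$. It does not depend on the point, since the fixed sphere is connected, and it is unchanged by conjugating $r$. So $h$ defines $m$ signs, which determine $h|_{U_1}$ by (3.7).

The class of the cocycle (3.4) has signs $c_s(r,r)=s(r)$. There is therefore a unique $s\in\mathcal S$ such that $h-[c_s]$ vanishes on $U_1$. Since $H^3_\Gamma(U_0,U_1)=0$, this difference also vanishes on $U_0$. It therefore comes from a distribution $p$ on the vertices. Conversely, every class that comes from a distribution vanishes on $U_0$, and so has trivial signs.

The distribution $p$ is unique up to the image of $H^2_\Gamma(U_0)$. By (3.7), this group is generated by $H^2_\Gamma(U_0,U_1)$. The composite map $H^2_\Gamma(U_0,U_1)\to H^3_\Gamma(S^3,U_0)$ is the boundary map on invariant one-chains, by Poincaré duality. This proves (3.5).

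On $U_0$, the gerbe with class $p$ is given by a two-form with the same transformation law, derivative and fluxes around the vertices as (3.2). The difference of the two forms is exact. By averaging, it is the differential of a one-form that transforms in the same way. The holonomy of the gerbe is therefore (3.3).

Finally, the total charges of invariant distributions are the integer combinations of the orbit sizes. The statement about $e$ follows from (2.1). ∎

The criterion has a simple meaning. The singularity supports exactly those N5-brane charges that could be carried by branes and antibranes placed away from the origin.

This is a special feature of three dimensions. The group $Z_4$, acting on $S^5$ with weights $(1,2,2)$, has only orbits of even size. Yet its Euler class is four times a generator of $H^6(Z_4,Z)=Z_4$, and vanishes.

## 4 Spherical Branes and Chan-Paton Groups

From now on $\Gamma\neq\Gamma_0$. Set $\rho=k/2+1$.

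A maximally symmetric brane $D=(y,a)$, with $1\le a\le\rho$, wraps the sphere $Q$ at $\theta=\pi(a-1)/k$ around $y$. It carries the two-form $\omega=-\frac k{2\pi}\sin\theta\cos\theta\,d\Omega$ [14]. The group acts by $\gamma D=(\gamma y,a)$. The only coincidence among the labels is $(y,\rho)=(-y,\rho)$, for even $k$. We say that $\gamma$ *flips* this equatorial brane if $\gamma y=-y$.

Take a finite invariant set of branes, with arbitrary centres. The CP bundle on $D$ is $L\otimes E_D$, where $L$ is a line bundle of curvature $\omega-B$ and $E_D$ is a multiplicity space. The stabilizer $\Lambda$ of $D$ must act on this bundle, antilinearly when $\epsilon=-1$ and with multiplication twisted by (3.4) [11]. Its action on $L$ is only projective, and $E_D$ has to compensate.

Suppose first that no element flips $D$, so that $\Lambda=\Gamma_y$. Working equivariantly for $\Lambda$, slide all charges except $p_y$ to $-y$. Then (3.1) gives

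$$\omega-B=\tfrac12(p_y+1-a)\,d\Omega ,$$

so $L$ is the homogeneous bundle $\mathcal O(p_y+1-a)$ on $CP^1$. By Stokes' theorem, the same boundary weight can be described without sliding. One extends the world-sheet radially to an infinitesimal sphere around $y$, and couples its new boundary to $\mathcal O(p_y+1-a)\otimes E_D$.

Let $\tilde\Gamma$ be the double cover of $\Gamma$ in the Pin group in which mirrors square to $+1$. The preimage $\tilde\Lambda$ of $\Lambda$ acts on $\mathcal O(1)$ as on a spinor, with the inversion of $R^3$ acting as time reversal. Hence $E_D$ is a $c_s$-twisted unitary-antiunitary representation of $\tilde\Lambda$ in which

$$-1\ \longmapsto\ (-1)^{p_y+a-1}.\tag{4.1}$$

Suppose next that some element flips $D$. Slide the charges that are not on $Q$ to the nearer of $\pm y$. On $Q$, the forms $\omega$ and $B_y+B_{-y}$ vanish, and so does $B_x$ for $x\in Q$. Thus $L$ is flat away from the charges that lie on $Q$.

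When the boundary of the world-sheet crosses such a charge $x$, the solid angle that the world-sheet subtends at $x$ jumps by $2\pi$. The bulk weight changes by $(-1)^{p_x}$, so $L$ must have this holonomy around $x$. In other words, $L$ comes from the double cover of $Q$ branched at the odd charges. We now let $\tilde\Lambda$ be the group of lifts of $\Lambda$ to this cover. The deck transformation acts on $E_D$ as $-1$.

In both cases, let $\Lambda_0=\Lambda\cap\Gamma_0$. The CP multiplicities $n_\lambda$ are labelled by the irreducible representations $\lambda$ of $\tilde\Lambda_0$ with the prescribed central sign. Denote their characters by $t_\lambda$. The CP group is the commutant of $\tilde\Lambda$, and is given by the Wigner-Dimmock test [15] for

$$\iota(\lambda)=\frac1{|\Lambda_0|}\sum_{r\in\Lambda\setminus\Lambda_0}s(r)\,t_\lambda(\tilde r^{\,2}).\tag{4.2}$$

The possibilities are:

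- $\iota=+1$ gives a factor $O(n_\lambda)$.
- $\iota=-1$ gives a factor $Sp(n_\lambda)$, with $n_\lambda$ even.
- Representations with $\iota=0$ are exchanged in pairs, and each pair gives one factor $U(n_\lambda)$.

If $\Lambda=\Lambda_0$, every $\lambda$ gives a unitary factor.

## 5 Annulus, Möbius Strip and Klein Bottle

The three amplitudes are

$$\mathcal A=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma_0}\ \sum_{\substack{\gamma D=D\\ \gamma D'=D'}}A(\gamma;D,D'),\qquad \mathcal M=\frac1{|\Gamma|}\sum_r\sum_{r^2D=D}M(r;D),\qquad \mathcal K=\frac1{|\Gamma|}\sum_{r^2=r'^2}K(r,r').\tag{5.1}$$

Here $A$ is the trace of $\gamma$ on the strings from $D$ to $D'$, and $M$ is the trace of $r$ on the strings from $D$ to $rD$. Similarly, $K$ is the trace of $r$ in the closed sector twisted by $r'r^{-1}$. Since $W$ defines a true action of $\Gamma$, the sum $\mathcal A+\mathcal M$ counts invariant states and has nonnegative integer multiplicities.

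Although $\Gamma$ is arbitrary, each term has a simple normal form. Write $R^4=C^2$ with coordinates $(u,v)$. Let $C$ be the circle of points $(e^{i\phi},0)$ and $C^\perp$ the circle $u=0$. Define

$$R_\alpha(u,v)=(u,e^{2\pi i\alpha}v),\qquad I_\phi(u,v)=(e^{2i\phi}\bar u,-v).\tag{5.2}$$

The map $I_\phi$ is the inversion fixing $\pm e^{i\phi}$, and $I_\phi R_{1/2}$ is a mirror. We write $\tilde R_\alpha$ for the continuous lift to the double cover, so that $\tilde R_{\alpha+1}=-\tilde R_\alpha$.

A rotation that fixes two centres fixes a great circle through them, so it has the form $R_\alpha$ with both centres on $C$. Every $r$ has eigenvalues $1,-1,e^{\pm i\beta}$, so it has the form $I_\phi R_{\alpha/2}$ with $r^2=R_\alpha$.

If $r^2\ne1$, then $C$ is the fixed circle of $r^2$. It contains every centre fixed by $r^2$, and it serves for every $r'$ with $r'^2=r^2$. If $r^2=1$, then $\pm r$ is a mirror. We choose $C$ through its normal and through either the centre of $D$ or the normal of $\pm r'$. The only terms not covered by these forms are those in which $\gamma$ or $r^2$ flips a brane. We treat them last.

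For two points $\phi,\phi'$ on $C$, define

$$z=\frac{\phi'-\phi}\pi,\qquad \nu=\nu(\phi,\phi')=\text{signed charge on the arc from }\phi\text{ to }\phi' .$$

Charges at the endpoints are counted with weight $\frac12$, and $\nu(\phi,\phi)=0$. For $r=I_{\phi'}R_{\alpha/2}$ and $y'=(e^{i\phi'},0)$, set

$$\eta_r=s(r)\,(-1)^{p_{y'}}.\tag{5.3}$$

Let $t_D$ be the character of $E_D$ in the description (4.1). For a flipped brane this refers to the subgroup that fixes $y$. Let $D=(\phi,a)$, and let either $D'=(\phi',a')$ or $r=I_{\phi'}R_{\alpha/2}$. Then

$$A(R_\alpha;D,D')=\overline{t_D(\tilde R_\alpha)}\;t_{D'}(\tilde R_\alpha)\;e^{2\pi i\alpha\nu}\sum_bN_{aa'}{}^b\,\chi_b(\tau;z,\alpha),\tag{5.4}$$

$$M(r;D)=\eta_r\;\overline{t_D(\tilde R_\alpha)}\;e^{2\pi i\alpha\nu}\sum_bY_{a1}{}^b\,\hat\chi_b(\tau;2z,\alpha/2).\tag{5.5}$$

To derive these formulae, consider first a reference model with $s=1$ and all the charge at one point of $C$. We take this point antipodal to $y$ for the annulus and to $y'$ for the Möbius strip, with $|z|<1$. The reference model is invariant under all the $R_\alpha$, and in the second case under $I_{\phi'}$.

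At $z=0$ it is invariant under $O(3)$. Rotations are then generated by $J^3_0$, and the spectrum and the action of the inversion are given by the coefficients $N$ and $Y$ of [2].

Moving a centre along $C$ is the exactly marginal boundary deformation by $J^3$ [4, 16]. It changes the energy to $L_0+zJ_0^3+kz^2/4$. In the Möbius strip both ends move, so $z$ is replaced by $2z$.

On each $\mathcal H_b$, the rotation generator can differ from $J_0^3$ only by a constant. This constant is half-integral, continuous in $z$, and zero at $z=0$, so it vanishes. For the same reason, the signs with which the involution $I_{\phi'}$ acts cannot change. This proves (5.4) and (5.5) in the reference model.

Now take general $(p,s)$. In a fixed sector, the ratio of its weight to the reference weight is independent of $X$. Indeed the two curvatures agree, and any two configurations are homotopic. We evaluate the ratio on a string lying along the arc.

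At each interior charge $x$, the string makes a detour along a meridian of a small sphere. It must return to itself up to $R_\alpha$, so the meridian sweeps out a fraction $\alpha$ of that sphere. This gives $e^{\pm2\pi i\alpha p_x}$. At each end, the fibre of $\mathcal O(p_y)$ gives half of the corresponding phase. The product is $e^{\pm2\pi i\alpha\nu}$.

The sign in the exponent is universal. In the reference model, carrying $y'$ once around $C$ must reproduce the amplitude, and by (A.3) this selects the plus sign. Equation (5.4) follows.

For the Möbius strip, the arc from $y$ to $ry$ carries charge $2\nu$, and $r$ rotates $v$ by a fraction $(\alpha+1)/2$ of a turn. The same computation gives

$$e^{2\pi i(\alpha+1)\nu}=(-1)^{p_y+p_{y'}}e^{2\pi i\alpha\nu}.$$

The CP trace is $s(r)\,\overline{t_D(\tilde r^2)}$, with $\tilde r^2=-\tilde R_\alpha$. By (4.1) it equals $s(r)(-1)^{p_y+a-1}\,\overline{t_D(\tilde R_\alpha)}$. The factor $(-1)^{a-1}$ is already contained in $Y$, and (5.5) follows.

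We now pass to the transverse channel. The sector twisted by $R_\alpha$ is the spectral flow of the untwisted one by $\alpha$. Let $|c\rangle\rangle$ be its Ishibashi states, and set

$$|c,\phi\rangle\rangle=e^{-2i\phi(J_0^3+k\alpha/2)}|c\rangle\rangle .$$

The overlap of $|c,\phi\rangle\rangle$ with $|c,\phi'\rangle\rangle$ is $e^{-\pi ikz\alpha}\chi_c(\tilde\tau;\alpha,-z)$. Fix an uncharged point $\phi_0$ on $C$. By (A.1) and (A.4), the amplitudes (5.4) and (5.5) are exactly the overlaps of the states

$$|D\rangle=t_D(\tilde R_\alpha)\,e^{2\pi i\alpha\nu(\phi_0,\phi)}\sum_c\frac{S_{ac}}{\sqrt{S_{1c}}}\,|c,\phi\rangle\rangle,\tag{5.6}$$

$$|r\rangle=\eta_r\,e^{2\pi i\alpha\nu(\phi_0,\phi')}\sum_c\frac{P_{1c}}{\sqrt{S_{1c}}}\,(-1)^{L_0-h_c}|c,\phi'\rangle\rangle.\tag{5.7}$$

Since no $S_{1c}$ vanishes, the overlap with a brane having $a=1$ determines the crosscap state completely.

As a check, let $k_C$ be the total charge on $C$. Under $\phi\to\phi+2\pi$, the state (5.6) is multiplied by $e^{2\pi i\alpha(k_C-k)}$. Under $\phi'\to\phi'+\pi$, the state (5.7) is multiplied by $e^{\pi i(\alpha+1)(k_C-k)}$. Both factors equal one, because the charges away from $C$ form orbits of $R_\alpha$ and of $r$ respectively.

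The Klein bottle is the overlap of two crosscaps. For $r=I_\phi R_{\alpha/2}$ and $r'=I_{\phi'}R_{\alpha/2}$, the identity $Y_{b1}{}^1=(-1)^{b-1}$ gives

$$K(r,r')=\eta_r\eta_{r'}\,e^{2\pi i\alpha\nu}\sum_b(-1)^{b-1}\chi_b(2\tau;z,\alpha).\tag{5.8}$$

The other possibility is $r'=I_{\phi'}R_{(\alpha+1)/2}$. We must then identify the flows by $\alpha+1$ and by $\alpha$. Requiring (5.6) with $a=1$ to be the same state in both shows that the Ishibashi states are matched by $c\to k+2-c$, with no phase.

By (A.2), the crosscap factor in (5.7) acquires $e^{i\pi(j-J_0^3)}$, with $j=(c-1)/2$. The shift of $\alpha$ also cancels the factor $(-1)^{p_{y'}}$ in $\eta_{r'}$. The product $P_{1c}P_{1,k+2-c}$ vanishes for odd $k$. For even $k$,

$$e^{i\pi j}\,P_{1c}P_{1,k+2-c}/S_{1c}=S_{\rho c}.$$

Hence $K=0$ for odd $k$, while for even $k$

$$K(r,r')=\eta_r\,s(r')\,e^{2\pi i\alpha\nu+\pi ik\alpha/2}\,\chi_\rho(2\tau;z+\tfrac12,\alpha).\tag{5.9}$$

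There remain the terms with flips, which occur only for even $k$.

If $\gamma$ flips both branes, then $\gamma=-R_\alpha$ with both centres on $C$, and both branes contain $C^\perp$. Let $X_0$ be the point-like string that moves along $C^\perp$ through the angle $2\pi\alpha+\pi$. Then

$$A(-R_\alpha;D,D')=W[X_0]\;e^{\pi ikz(\alpha+1/2)}\sum_{b\ \rm odd}(-1)^{(b-1)/2}\chi_b(\tau;z,\alpha).\tag{5.10}$$

Here $W[X_0]$ includes the CP traces. If no charge lies on $C^\perp$, it equals $\bar w_Dw_{D'}$, where $w_D$ is the Wilson line of the CP bundle along the arc, closed by $\gamma$.

At $z=0$, equation (5.10) is the known action of the centre of $SU(2)$ on the strings of the equatorial brane [2]. For other $z$, write $\gamma$ as $R_{\alpha+1/2}$ times the involution $(u,v)\to(-u,v)$. The action of the involution does not depend on $z$, by continuity.

The rotation generator, normalized by parallel transport along $C^\perp$, is $J_0^3\pm kz/2$. The shift is the flux of $H$ through the wedge between the two branes, divided by $2\pi$. Periodicity under $z\to z+1$ selects the plus sign, which gives (5.10). In the transverse channel the sum in (5.10) becomes $\sqrt\rho\,\chi_\rho$. A flipped brane therefore couples only to $c=\rho$, with a coefficient of modulus $\rho^{1/4}|w_D|$.

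Finally, suppose that $\gamma$ flips $D'$ and fixes the centre of $D$, or that $r^2$ flips $D'$. This rotation must be $R_{1/2}$, and the centre of $D'$ lies on $C^\perp$.

The two gluing conditions now differ by the automorphism that exchanges the simple roots of the affine algebra. Its trace vanishes on every weight space of $\mathcal H_\rho$ except that of the ground state [17]. The ground state has $J_0^3=-k/4$, and its energy, including $-c/24$, is zero. The overlaps are therefore constants.

Let $w_{D'}$ be the trace of $R_{1/2}$ on the fibre of the CP bundle at $\phi_0$. Using $S_{1\rho}=\rho^{-1/2}$ in (5.6) and (5.7), we obtain

$$A(R_{1/2};D,D')=\overline{t_D(\tilde R_{1/2})}\;w_{D'}\;e^{\pi i\nu(\phi,\phi_0)}\sin\frac{\pi a}2,\tag{5.11}$$

$$M(r;D')=\eta_r\;\bar w_{D'}\;e^{\pi i\nu(\phi_0,\phi')}\;\frac{1+(-1)^{k/2}}2,\qquad r=I_{\phi'}R_{1/4}.\tag{5.12}$$

The common constant in these two formulae is the eigenvalue of an involution on a ground state, so it is $\pm1$. We have set it to $+1$. The other choice only relabels the fractional branes, by tensoring $E_{D'}$ with the character that is $-1$ on flips.

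Equations (5.4), (5.5) and (5.8)-(5.12), together with the complex conjugate of (5.11), give every term of (5.1).

## 6 From the Centre to the Reflection Groups

Let $\Gamma=\{1,I\}$, with $I$ the inversion fixing $\pm y$. Then $k_\Gamma=1$, and the two fixed points have signs $(-1)^{p_y}$ and $(-1)^{p_{-y}}$. Since $p_y+p_{-y}\equiv k$ mod 2, these are opposite for odd $k$, as in [5, 18]. The indicator (4.2) is $(-1)^{p_y+a-1}$, which gives the alternating orthogonal and symplectic factors of [4].

If $\Gamma$ is generated by a mirror, (5.8) becomes $\sum_b\chi_b$. For branes centred on the normal, the CP factors are unitary, except for an equatorial factor with $\iota=s(r)$. This is the second diagonal model of [4].

For $\Gamma=\{\pm1,\pm I\}$ we have $k_\Gamma=2$ and $\mathcal P\oplus\mathcal S=Z\oplus Z_2\oplus Z_2$. There are four descendants at each even level. Setting $\kappa=s(-1)(-1)^{p_y}$, equations (5.8) and (5.9) give

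$$\mathcal K=\tfrac12\Big(\sum_{b\ \rm odd}\chi_b+\kappa\,\chi_\rho\Big).\tag{6.1}$$

The equatorial brane splits in two. A great circle on it encloses half of the equatorial charge, so the lift of the antipodal map squares to $(-1)^{k/2-p_y}$. Equation (4.2) then gives a unitary factor exactly when $\kappa=-(-1)^{k/2}$.

We thus recover the even levels, the two Klein bottles, the overall sign and the split multiplicities of the $Z_2$ models of [4]. For $k\equiv2$ mod 4, complex charges go with $\kappa=+1$, in agreement with [2].

A new kind of obstruction appears already for the group generated by

$$\mathrm{diag}(-1,-1,1,-1),\qquad\mathrm{diag}(-1,-1,-1,1).$$

Every proper subgroup has a fixed point and can be gauged at every level. This includes the oriented orbifold group $\Gamma_0$. The full group has no fixed point, so $k_\Gamma=2$, and these two parities cannot be gauged together at odd level.

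For the irreducible reflection groups, the maximal stabilizers belong to the vertices of a chamber. One finds:

| $\Gamma$ | order | vertex orbits | $k_\Gamma$ |
|---|---|---|---|
| $A_4$ | 120 | 5, 10, 10, 5 | 5 |
| $D_4$ | 192 | 8, 8, 8, 24 | 8 |
| $B_4$ | 384 | 8, 24, 32, 16 | 8 |
| $F_4$ | 1152 | 24, 96, 96, 24 | 24 |
| $H_4$ | 14400 | 120, 720, 1200, 600 | 120 |

Consider $H_4$, and call its vertex orbits $v_1,\dots,v_4$ in the order listed. Sliding along the six edges of the chamber gives

$$12v_1=2v_2,\quad30v_1=3v_3,\quad20v_1=4v_4,\quad5v_2=3v_3,\quad5v_2=6v_4,\quad2v_3=4v_4 .$$

These relations are equivalent to $v_2=6v_1$, $v_3=10v_1$ and $2(v_4-5v_1)=0$. Hence $\mathcal P=Z\oplus Z_2$. There is one class of mirrors, so there are four descendants when $120$ divides $k$, and none otherwise.

A brane with $a<\rho$ centred at a point $y$ of $v_1$ has the full icosahedral group as stabilizer. Its CP group has five factors when $p_y+a-1$ is even and four when it is odd. They correspond to the single-valued and double-valued representations of the icosahedral rotation group. The former are real and the latter pseudoreal, so (4.2) gives $\iota=s(r)$ in both cases. All the factors are orthogonal for $s=1$ and symplectic for $s=\det$.

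## 7 Adding the Fermions

In the superstring, the supercurrent is preserved only if $\Gamma$ rotates the three fermions $\psi^i$ together with the currents. With a diagonal sum over their spin structures, these fermions form the $SU(2)$ WZNW model at level two [19]. We must therefore consider $S^3\times S^3$, with fluxes $(k,2)$ and the diagonal action of $\Gamma$.

The submanifold $\Delta=\{X_2=-X_1\}$ is invariant and has codimension three. Its normal bundle has orientation character $\epsilon$, and its complement retracts onto the diagonal. Projection onto the first factor splits the long exact sequence of the pair, so

$$H^3_\Gamma(S^3\times S^3,Z_\epsilon)=H^3_\Gamma(S^3,Z_\epsilon)\oplus Z\,[\Delta].\tag{7.1}$$

The class $[\Delta]$ has flux one on the second sphere and vanishes on the diagonal, so its fluxes are $(-1,1)$. A class with fluxes $(k,2)$ is thus $2[\Delta]$ plus a unique class of level $k+2$ on the first sphere.

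Hence the WZ terms with fermions correspond one to one to the pairs $(p,s)$ of total charge $k+2$. They exist if and only if

$$k_\Gamma\ \text{ divides }\ k+2,\tag{7.2}$$

and $k+2$ is the number of N5-branes. For freely acting cyclic groups this is the condition of [7]. The shift of the level is invisible in [4], where $k_\Gamma\le2$.

The derivation of Section 5 carries over to products of two concentric branes with labels $a$ and $a_f=1,2,3$, as long as they are not flipped. By (7.1), the reference model is the product of the two reference models. The ratio of weights is the same as before, since it can be evaluated on diagonal configurations.

Equations (5.4), (5.5), (5.8) and (5.9) therefore keep their factors $\eta$, $s$, $t_D$ and $e^{2\pi i\alpha\nu}$. The remaining factor is replaced by the product of its values at levels $k$ and $2$. The sign in (4.1) becomes $(-1)^{p_y+a+a_f}$.

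## 8 Conclusions

For every finite subgroup of $O(4)$, the descendants of the $SU(2)$ factor of the throat are described by a finite set of point charges and a set of signs. The total charge fixes the allowed levels. The charges at the centre of a brane, or on a flipped equator, fix its CP group together with the signs. The charges along an arc fix the phases of the amplitudes.

Our classification concerns groups that act faithfully by isometries, and the branes considered are the maximally symmetric ones and their fractional components. The exceptional modular invariants and branes with less symmetry are not covered. Nor have we analyzed the chiral GSO projection, which also requires an action of $\Gamma$ on spacetime spinors. We therefore do not claim that every model above extends to a Type II vacuum. Finding those that do, and that preserve supersymmetry when $\Gamma$ also rotates the N5-brane world-volume, is the natural next step.

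## Appendix

Representations $\mathcal H_b$ are labelled by $b=2j+1=1,\dots,k+1$. They have weights $h_b=j(j+1)/(k+2)$, and the central charge is $3k/(k+2)$. The modular matrices are

$$S_{bc}=\sqrt{\frac2{k+2}}\,\sin\frac{\pi bc}{k+2},\qquad P_{bc}=\frac{1+(-1)^{k+b+c}}{\sqrt{k+2}}\,\sin\frac{\pi bc}{2(k+2)}.$$

The fusion coefficients $N$, and the integers $Y_{a1}{}^b=(-1)^{a-1}(-1)^{(b-1)/2}N_{aa}{}^b$, satisfy [2]

$$\sum_bN_{aa'}{}^bS_{bc}=\frac{S_{ac}S_{a'c}}{S_{1c}},\qquad\sum_bY_{a1}{}^bP_{bc}=\frac{S_{ac}P_{1c}}{S_{1c}}.\tag{A.1}$$

With $q=e^{2\pi i\tau}$, we define

$$\chi_b(\tau;z,\alpha)=\mathrm{Tr}_{\mathcal H_b}\;q^{L_0+zJ_0^3+kz^2/4-c/24}\,e^{2\pi i\alpha J_0^3}.$$

The character $\hat\chi_b$ has an extra insertion of $(-1)^{L_0-h_b}$.

One unit of spectral flow acts as

$$L_0\to L_0+J_0^3+\frac k4,\qquad J_0^3\to J_0^3+\frac k2,\qquad b\to k+2-b,\tag{A.2}$$

and $h_{k+2-b}=h_b+k/4-j$. It follows that

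$$\chi_b(\tau;z+1,\alpha)=e^{-\pi ik\alpha}\chi_{k+2-b}(\tau;z,\alpha).\tag{A.3}$$

The ordinary characters $\chi_b(\tau,w)$ are Jacobi forms of index $k/4$ [20], and $\chi_b(\tau;z,\alpha)=q^{kz^2/4}\chi_b(\tau,\alpha+z\tau)$. Apply their transformation law to $\tau\to-1/\tau$ and to $\tau+\frac12\to\frac12-\frac1{4\tau}$. This gives

$$\begin{aligned}\chi_b(-1/\tau;z,\alpha)&=e^{-\pi ikz\alpha}\sum_cS_{bc}\,\chi_c(\tau;\alpha,-z),\\ \hat\chi_b(-1/4\tau;2z,\alpha/2)&=e^{-\pi ikz\alpha}\sum_cP_{bc}\,\hat\chi_c(\tau;\alpha,-z).\end{aligned}\tag{A.4}$$

The transverse modulus $\tilde\tau$ is $-1/\tau$ for the annulus, $-1/4\tau$ for the Möbius strip and $-1/2\tau$ for the Klein bottle.
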